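\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\epsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the depth and the number of congruences between automorphic forms}
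\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$, a tame level and an automorphic system of Hecke eigenvalues $\lambda_0$. We prove that if a regular algebraic cusp form on $\GL_n$ over a totally real or CM field is congruent to $\lambda_0$ and has principal level $p^m$ at $p$, then the depth of the congruence, capped at $1$, has exact order $p^{-m}$. The estimate is uniform in the weight and needs no hypothesis on $p$ or on the residual representation. We deduce a Weyl law: on a definite unitary group, the number of eigensystems of weight $V$ congruent to $\lambda_0$ modulo $p^{\ep}$ has exact order $\dim V\cdot\ep^{-\dim B}$, where $B$ is a Borel subgroup. Both results are also obtained for elliptic modular forms, including Eisenstein congruences.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and let $v$ be the valuation on $\ov{\Q}_p$ with $v(p)=1$. Let $N$ be prime to $p$, and let $f$ be a newform of weight $2$ and trivial character whose level divides $Np^{a}$ for some $a$. The \emph{depth} of its congruence with the Eisenstein series is
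$$\delta(f)=\min_{\ell\nmid Np}v\big(a_\ell(f)-1-\ell\big).$$
At prime level, Berger, Klosin and Kramer \cite[Proposition 3.1]{BKK} used Mazur's work \cite{Mazur} to compute the sum of these numbers. The sum does not tell how large the summands are or how many of them there are. We answer both questions, up to bounded factors, as the power of $p$ in the level varies. If $p^a$ exactly divides the level of $f$ and $a$ is large, then $\delta(f)$ is either zero or of exact order $p^{-a/2}$. Moreover
\begin{equation}\label{intro1}
\#\{f:\delta(f)\ge\ep\}\asymp\ep^{-2}\qquad(\ep\to0).
\end{equation}
Here $X\asymp Y$ means that $X/Y$ lies between two positive constants.

The same two questions are raised in \cite{BKK} for an arbitrary eigensystem $\lambda_0$ on a reductive group, and the total depth is there bounded below in terms of the congruence module. Our main result (Theorem \ref{main}) treats each form separately. Let $\pi$ have fixed tame level. Suppose that it is either a regular algebraic cuspidal representation of $\GL_n$ over a totally real or CM field, or an automorphic representation of a definite unitary group. Let $m(\pi)$ be the least $m$ such that $\pi$ has a nonzero vector fixed by the principal congruence subgroup of level $p^m$. If $\pi$ is congruent to $\lambda_0$ at all, then
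\begin{equation}\label{intro2}
\min\{1,\delta(\pi)\}\asymp p^{-m(\pi)},
\end{equation}
with constants independent of the weight of $\pi$. So the Hecke eigenvalues away from $p$, taken modulo $p$, determine the level at $p$ up to a bounded factor. The prime $p$ may be small or ramified, and $\lambda_0$ may be cuspidal, Eisenstein, endoscopic or CAP.

For definite unitary groups we then prove (Theorem \ref{weyl}) that
\begin{equation}\label{intro3}
\#\{\text{eigensystems of weight $V$ with }\delta\ge\ep\}\asymp\dim V\cdot\ep^{-\dim B},
\end{equation}
again uniformly in $V$. The exponent is the expected dimension of the generic fibre of the Galois deformation space. For $\GL_1$ over $\Q$, the corresponding statements reduce to the formula $v(\zeta_{p^m}-1)=1/(p^{m-1}(p-1))$. In general, classical points approach the boundary of the deformation space at the same rate, and in the same numbers, as the torsion points of a formal torus of that dimension.

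Section \ref{s2} contains the two estimates behind (\ref{intro2}). The harder one bounds the conductor of a de Rham representation in terms of a congruence modulo a small power $p^\ep$. Section \ref{s3} treats elliptic modular forms and proves (\ref{intro1}). The general setting and the proof of (\ref{intro2}) are in section \ref{s4}. Section \ref{s5} proves (\ref{intro3}) and gives examples.

For fixed weight, the qualitative statement that $\delta(\pi)\to0$ as $m(\pi)\to\infty$ can be extracted from the monodromy theorem in families of L.~Berger and Colmez \cite{BC}. The link between the conductor of a de Rham representation and radii of convergence is due to Marmora \cite{Marmora} and Colmez \cite{Colmez}. Our Lemma \ref{over} is a quantitative case of the theorem of Cherbonnier and Colmez \cite{CC} and follows their method. Overconvergence near the boundary of a deformation space was studied by Bellovin \cite{Bellovin}. The lower bound uses finite free resolutions as in the theory of overconvergent cohomology \cite{Hansen}. One may compare (\ref{intro2}) with the spectral halo of Liu, Wan and Xiao \cite{LWX}. That result is more precise, but it concerns $U_p$ and forms of finite slope, whereas here the local component at $p$ is arbitrary.

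We obtain orders of magnitude and not asymptotic formulas. The tame level is fixed throughout, so Mazur's question of how the Eisenstein Newton polygon varies with a prime level $N$ is not settled here.

\section{Ramification and group rings}\label{s2}

We write $x\equiv y\pmod{p^\ep}$ if $v(x-y)\ge\ep$. For a local field $K$, let $G_K^s$ be the ramification filtration in the upper numbering. If $K/\Q_p$ is finite, $e_K$ denotes its ramification index. The Weil--Deligne representation of a de Rham representation $\rho$ is denoted by $\WD(\rho)$.

\begin{thm}\label{local}
Let $K/\Q_p$ be finite and let $\rho_0:G_K\to\GL_n(\ov{\Z}_p)$ be continuous. There is a constant $C$ with the following property. Let $0<\ep\le1$, and let $\rho:G_K\to\GL_n(\ov{\Z}_p)$ be a de Rham representation with
$$\det(X-\rho(g))\equiv\det(X-\rho_0(g))\pmod{p^\ep}\qquad\text{for all }g\in G_K.$$
Then $\WD(\rho)$ is trivial on $G_K^{e_Ks}$ whenever $p^s\ge C/\ep$.
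\end{thm}

\begin{rem}
The constant does not depend on the Hodge--Tate weights of $\rho$. Characters of $p$-power order of the cyclotomic tower show that the dependence on $\ep$ is best possible.
\end{rem}

The opposite inequality in (\ref{intro2}) will come from the following elementary statement. Let $\Oo$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$.

\begin{prop}\label{groupring}
Let $U$ be a uniform pro-$p$ group of dimension $d$ and let $A\in M_h(\Oo[U])$. Let $W$ be an $\Oo[U]$-module, finite and free over $\Oo$, such that $U^{p^j}$ acts trivially on $W/\varpi W$. Then every eigenvalue $z$ of $A$ on $W^h$ satisfies $v(z)=0$ or $v(z)\ge v(\varpi)/(hdp^j)$.
\end{prop}

\begin{proof}
Let $\fa$ be the kernel of the augmentation $\Oo[U]\to\F$. The graded ring of $\F[[U]]$ is a polynomial ring in the classes of $g_1-1,\dots,g_d-1$, where the $g_i$ generate $U$ \cite[Chapter 7]{DDMS}. As $(g_i-1)^{p^j}=0$ in $\F[U/U^{p^j}]$, we get $\fa^{dp^j}W\subset\varpi W$.

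Lift the characteristic polynomial of $A\bmod\fa$ to $X^iQ(X)\in\Oo[X]$, with $i\le h$ and $Q(0)$ a unit. The entries of $A^iQ(A)$ lie in $\fa$, so $v(z^iQ(z))\ge v(\varpi)/(dp^j)$. If $v(z)>0$, then $Q(z)$ is a unit and the claim follows.
\end{proof}

The proof of Theorem \ref{local} needs five lemmas. In them we assume that
\begin{equation}\label{K}
K/\Q_p\text{ is Galois},\quad\mu_{2p}\subset K,\quad K_\infty=K(\mu_{p^\infty})\text{ is totally ramified over }K.
\end{equation}
Let $l\ge1$ be an integer and let $u^l=p$. A representation of $G_K$ over a finite extension of $\Q_p(u)$ will be called \emph{$l$-small} if it has a stable lattice $\Lambda$ such that $G_K$ acts trivially on $\Lambda/u\Lambda$. We enlarge coefficient fields whenever it is convenient.

\begin{lemma}\label{lattice}
There is an integer $R=R(K,n)$ such that every continuous $n$-dimensional representation $\rho$ of $G_K$ with $\det(X-\rho(g))\equiv(X-1)^n\pmod{p^{1/l}}$ for all $g$ is $Rl$-small.
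\end{lemma}

\begin{proof}
The group $G_K$ is topologically generated by finitely many elements $g_1,\dots,g_r$. A finitely generated non-unital ring satisfying $x^n=0$ is nilpotent \cite{Levitzki}. Let $R$ be the nilpotency index of the universal such ring on $r$ generators. Let $u^{Rl}=p$, and take a coefficient ring containing $u$.

Let $A$ be the algebra spanned by $\rho(G_K)$ over this ring, and let $\fa\subset A$ be the ideal spanned by the elements $\rho(g)-1$. By Amitsur's formula \cite[Lemma 1.12]{Chenevier}, the coefficients of the characteristic polynomial of $\sum a_g\rho(g)$ are universal integral polynomials in the $a_g$ and in the coefficients of characteristic polynomials of group elements. Comparing with the trivial representation, we see that each $x\in\fa$ has characteristic polynomial $\equiv X^n\pmod{u^R}$. Hence $x^n\in u^RA$.

Modulo $u^RA$, the ideal $\fa$ is spanned by nonconstant monomials in the $\rho(g_i)-1$. Therefore $\fa^R\subset u^RA$. If $\Lambda_0$ is a stable lattice, then $\Lambda=\sum_{i=0}^{R-1}u^{-i}\fa^i\Lambda_0$ satisfies $\fa\Lambda\subset u\Lambda$.
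\end{proof}

We now fix notation for $(\varphi,\Gamma)$-modules, following \cite{CC,Berger}. Put $H=G_{K_\infty}$ and $\Gamma=G_K/H\cong\Z_p$. Let $\gamma$ generate $\Gamma$ and let $\chi$ be the cyclotomic character. The group $H$ is the absolute Galois group of the field of norms $\E=k((T))$. We lift $T$ to an overconvergent element of $\A_K$, so that $\A_K$ is the $p$-adic completion of $W(k)((T))$. Let $\xi\in\A_K$ be the Teichm\"uller lift of a compatible system of primitive $p$-power roots of unity, and put $t=\log\xi$. The series $\xi$, $\varphi(T)$ and $\gamma(T)$ are overconvergent. In the next four lemmas all constants depend only on $K$.

\begin{lemma}\label{linear}
There is an integer $c_0\ge1$ with the following property. Let $x,y\in\E$ and $a\ge0$ satisfy $\ord\big((\gamma-1)x-(\varphi-1)y\big)\ge-a$. Then for some $z\in\E$ both $x+(\varphi-1)z$ and $\varphi\big(y+(\gamma-1)z\big)$ have order at least $-a-c_0$.
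\end{lemma}

\begin{proof}
Define $\psi\big(\sum_{i=0}^{p-1}\xi^i\varphi(f_i)\big)=f_0$. This operator commutes with $\gamma$, and $\ord\psi(f)\ge\ord(f)/p-c_1$ for some $c_1\ge0$. We first recall why
\begin{equation}\label{psi}
\ord f\ge\ord\big((\gamma-1)f\big)-O(1)\qquad\text{if }\psi(f)=0.
\end{equation}
Choose a power $\gamma'\neq1$ of $\gamma$ such that $\ord((\gamma'-1)g)>\ord g+\ord(\xi-1)$ for all $g\ne0$. Write $\chi(\gamma')=1+p^rw$ with $w$ a unit. The kernel of $\psi$ is the direct sum of the $\varphi^r(\E)$-lines $\xi^i\varphi^r(\E)$, for $0<i<p^r$ prime to $p$. The order of an element is within $O(1)$ of the least order of its components. Now
$$(\gamma'-1)\big(\xi^i\varphi^r(g)\big)=\xi^i\varphi^r\big(\xi^{iw}\gamma'(g)-g\big),$$
and $\xi^{iw}\gamma'(g)-g$ has order exactly $\ord g+\ord(\xi-1)$. This proves (\ref{psi}) for $\gamma'$, and hence for $\gamma$.

Replacing $(x,y)$ by $(x+(\varphi-1)z,\,y+(\gamma-1)z)$ does not change $(\gamma-1)x-(\varphi-1)y$. For $z=-\sum_{i=1}^{M}\psi^i(x)$ it replaces $\psi(x)$ by $\psi^{M+1}(x)$. Taking $M$ large, we may assume that $\ord\psi(x)\ge-O(1)$.

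Applying $\psi$ to $(\gamma-1)x-(\varphi-1)y$ now gives $\ord(y-\psi(y))\ge-a/p-O(1)$. If $\ord y<-2c_1$, then $\ord\psi(y)>\ord y$. So in all cases $\ord y\ge-a/p-O(1)$. It follows that $\varphi(y)$, and then $(\gamma-1)x$, have order at least $-a-O(1)$. Finally apply (\ref{psi}) to $x-\varphi\psi(x)$.
\end{proof}

For a series $f=\sum a_iT^i$ and $x\ge0$, put $w_x(f)=\inf_i(v(a_i)+ix)$. For a matrix we take the minimum over the entries. We say that $f$ converges on $(0,x]$ if it converges for $0<v(T)\le x$.

If $f\in\A_K$ is overconvergent, then $w_x(pf)\ge1/2$ for all small $x$. So we can choose $0<x_0\le1$ such that, for $0<x\le x_0$,
\begin{equation}\label{x0}
\begin{gathered}
w_x\big(\gamma(T)/T-1\big)\ge x,\qquad w_x\big(\varphi(T)/T^p-1\big)\ge\tfrac12,\\
w_x(d\xi/dT)\ge0,\qquad w_x(\xi-1-\alpha T^{e})>ex.
\end{gathered}
\end{equation}
Here $e=\ord(\xi-1)$ and $\alpha\in W(k)^\times$ is a suitable constant. In particular
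$$w_x((\gamma-1)f)\ge w_x(f)+x,\qquad w_x(\varphi(f))\ge w_{px}(f).$$
For small $x$ the map $\varphi$ makes the functions on $(0,x]$ free over the functions on $(0,px]$, with basis $1,\dots,T^{p-1}$. After shrinking $x_0$ we may therefore assume that, for $x\le x_0$, an element $f$ of the Robba ring converges on $(0,px]$ as soon as $\varphi(f)$ converges on $(0,x]$.

If $V$ is $l$-small, we regard its $(\varphi,\Gamma)$-module $D_{\rm rig}(V)$ as a module over the Robba ring with coefficients in $W(k)[u,1/p]$.

\begin{lemma}\label{over}
There is an integer $c\ge4/x_0$ with the following property. If $V$ is $l$-small and $b=1/(cl)$, then $D_{\rm rig}(V)$ has a basis in which the matrices $P$ and $G$ of $\varphi$ and $\gamma$ converge on $(0,b]$ and satisfy
$$w_x(P-1)\ge\frac1{2l},\qquad w_x(G-1)\ge\frac1{2l}\qquad(0<x\le b).$$
\end{lemma}

\begin{proof}
Take an integer $c'\ge\max\{2c_0,2/x_0\}$. Put $c=2c'$, $b'=2b=1/(c'l)$ and $w=w_{b'}$. Let $D$ be the \'etale $(\varphi,\Gamma)$-module of the given lattice. It is free over $\A_K[u]$, which is a complete discrete valuation ring with uniformizer $u$ and residue field $\E$. The module $D/uD$ is trivial. In any basis we have $G\gamma(P)=P\varphi(G)$.

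For each $j\ge1$ we construct a basis of $D$ and matrices $P_j\equiv G_j\equiv1\pmod u$ such that $P\equiv P_j$ and $G\equiv G_j\pmod{u^j}$, and
\begin{equation}\label{ind}
w(P_j-1),\ w(G_j-1),\ w(\varphi(G_j)-1)\ge\frac1{2l},\qquad w(R_j)\ge\frac1l.
\end{equation}
Here $R_j=G_j\gamma(P_j)-P_j\varphi(G_j)$. For $j=1$ take $P_1=G_1=1$.

Given the data for $j$, write $P=P_j+u^jX$ and $G=G_j+u^jY$. Then
$$(\gamma-1)X-(\varphi-1)Y\equiv-u^{-j}R_j\pmod u.$$
By (\ref{ind}), the reduction of the right side has order at least $-a$, where $a=(j-1)c'$. A change of basis by $1+u^jZ$ adds $(\varphi-1)Z$ to $X$ and $(\gamma-1)Z$ to $Y$, modulo $u$. By Lemma \ref{linear} we may therefore assume that the reductions of $X$ and $\varphi(Y)$ have order at least $-a-c_0$.

Lift the reductions of $X$ and $Y$ to matrices $X'$ and $Y'$ over $W(k)((T))$ of the same orders. Put $P_{j+1}=P_j+u^jX'$ and $G_{j+1}=G_j+u^jY'$. On each of $u^jX'$, $u^jY'$ and $u^j\varphi(Y')$, the value of $w$ is at least
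$$\frac jl-(a+c_0)b'=\frac1l-c_0b'\ge\frac1{2l}.$$
This gives the first three inequalities in (\ref{ind}).

For the fourth, put $S=(\gamma-1)X'-(\varphi-1)Y'$. The difference $R_{j+1}-R_j-u^jS$ is a sum of products of two factors, each having $w\ge1/(2l)$. It therefore suffices to show that $w(S)\ge-ab'$.

The coefficients of $S$ lie in $W(k)$, so only the terms $s\,T^{-a-i}$ with $i>0$ need attention. We must show that $v(s)\ge ib'$. The reduction of $S$ has order at least $-a$, so $v(s)\ge1$. This is enough if $i\le2c_0$. We also have $w_{x_0}(S)\ge-(a+c_0)x_0$. So for $i>2c_0$,
$$v(s)\ge(i-c_0)x_0\ge ix_0/2\ge ib'.$$
This completes the induction.

The bases converge $u$-adically. In the limit, $P-1$ and $G-1$ have $w_{b'}\ge1/(2l)$ and $w_0\ge1/l$. The required convergence and estimates on $(0,b]$ follow. The limit basis thus spans an \'etale $\varphi$-module over the field of bounded overconvergent series. This module is $D^\dagger(V)$, because $V$ is overconvergent \cite{CC} and $p$-adic completion is fully faithful on \'etale $\varphi$-modules \cite[\S1.2]{Kedlaya2}. Hence it is a basis of $D_{\rm rig}(V)$.
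\end{proof}

We use this basis to define $w_x$ on $D_{\rm rig}(V)$. For $0<x\le b$, and for $y$ with coordinates converging on $(0,b]$, we then have
\begin{equation}\label{gamma}
w_x((\gamma-1)y)\ge w_x(y)+x.
\end{equation}

\begin{lemma}\label{break}
If $V$ is $l$-small and de Rham, then the restriction of $\WD(V)$ to the inertia group of $\E$ has highest ramification break $\beta=O(l)$.
\end{lemma}

\begin{proof}
The operator $\nabla=\log\gamma/\log\chi(\gamma)$ acts on functions as $t\xi\,d/d\xi$. By (\ref{gamma}) its matrix $\Theta$ converges on $(0,b]$, and
$$w_b(\Theta)\ge\min_{i\ge1}\big(ib-v(i)\big)-O(1)\ge\log_pb-O(1).$$
On the other hand, (\ref{x0}) gives
$$w_b(t)=\min_{i\ge1}\big(ieb-v(i)\big)\le\log_pb+O(1),$$
where for the inequality we take $i$ to be a power of $p$ close to $1/b$. The connection $\partial=(t\xi)^{-1}(d\xi/dT)\nabla$ extends $d/dT$. By these two estimates its matrix has $w_b\ge-O(1)$.

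For $0<x\le b$, let $T_0$ be a generic point with $v(T_0)=x$. Let $r(x)\ge0$ be the least number such that all horizontal sections of $\partial$ at $T_0$ converge on the disc $v(T/T_0-1)>r(x)$. Taylor's formula and the bound just proved give $r(b)=O(1)$.

Since $\varphi$ commutes with $\nabla$, the matrix $P$ identifies the connection at $x/p$ with the pullback by $\varphi$ of the connection at $x$. View $\varphi(T)$ as a function $\Phi$ on the annulus. It sends a generic point $T_0$ of valuation $x/p$ to a generic point of valuation $x$. If $v(T/T_0-1)=y>0$, then (\ref{x0}) gives
$$v\big(\Phi(T)/\Phi(T_0)-1\big)\ge\min\{py,\,y+\tfrac12\}.$$
Hence $r(x/p)\le\max\{r(x)/p,\,r(x)-\frac12\}$. Starting from $x=b$, this bound falls below $1/2$ after $O(1)$ steps and is then divided by $p$ at each step. So $r(b/p^j)=O(p^{-j})$.

We now use two known theorems.
\begin{enumerate}
\item As $V$ is de Rham, $D_{\rm rig}(V)[1/t]=M[1/t]$ for a quasi-unipotent differential module $M$ over the Robba ring. The action of the inertia group of $\E$ on the solutions of $M$ is its action on $D_{\rm pst}(V)$ (\cite[\S5]{Berger}, see also \cite{Marmora}).
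\item If a quasi-unipotent differential module has monodromy of highest break $\beta$, then $r(x)=\beta x$ for all small $x$. This is due to Christol--Mebkhout, Crew, Matsuda and Tsuzuki; see \cite[Theorem 5.23]{Kedlaya1}.
\end{enumerate}
Inverting $t$ has no effect at generic points. Taking $x=b/p^j$ with $j$ large, we find $\beta=O(1/b)=O(l)$.
\end{proof}

Lemma \ref{break} says nothing about characters of $\Gamma$. The last lemma deals with them.

\begin{lemma}\label{cyclo}
Let $V$ be $l$-small and let $\eta$ be a character of $\Gamma$ of finite order. If $D_{\rm cris}(V\otimes\eta^{-1})\ne0$, then the order of $\eta$ is at most $2cl$.
\end{lemma}

\begin{proof}
We have $D_{\rm cris}=D_{\rm rig}[1/t]^\Gamma$ \cite[\S3]{Berger}. After multiplying by a power $t^a$, we obtain a nonzero finite-dimensional $\Q_p$-subspace of $D_{\rm rig}(V)$ on which $\varphi$ is bijective and $\gamma$ acts as $\chi(\gamma)^a\eta(\gamma)$.

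Let $Y$ be the matrix of coordinates of a basis of this subspace. Then $\varphi(Y)=P^{-1}YA$ for a constant matrix $A$. If $Y$ converges on $(0,x]$ with $x\le b$, then so does $\varphi(Y)$, and hence $Y$ converges on $(0,px]$. It follows that $Y$ converges on $(0,b]$.

Now (\ref{gamma}) gives $v(\chi(\gamma)^a\eta(\gamma)-1)\ge b$. As $\chi(\gamma)\equiv1\pmod p$, we get $v(\eta(\gamma)-1)\ge b$. A root of unity $\zeta$ of order $p^j>1$ has $v(\zeta-1)\le2/p^j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Write $K_0$ for the field in the statement, and put $\mG=G_{\Q_p}$. Choose a finite extension $K$ of $K_0$ satisfying (\ref{K}) such that $\rho_0\equiv1\pmod p$ on $G_K$. From now on constants may depend on $K$ and $n$.

The representation $V=\Ind_{G_{K_0}}^{\mG}\rho$ is de Rham of bounded dimension. Its restriction to $G_K$ is a sum of conjugates of $\rho|_{G_K}$. By Lemma \ref{lattice} this restriction is $l$-small for some $l=O(1/\ep)$. Since $G_{K_0}^{e_{K_0}s}\subset\mG^s$, it suffices to find an integer $s$ with $p^s=O(l)$ such that $\WD(V)$ is trivial on $\mG^s$.

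Let $H_0=\ker\chi\subset\mG$. This is the absolute Galois group of the field of norms of $\Q_p(\mu_{p^\infty})$. For integers $s\ge1$ we have $\mG^s\cap H_0=H_0^{p^s-1}$ \cite[\S3.3]{Wintenberger}. For $s$ large this group lies in $H^{p^s-1}$. By Lemma \ref{break} we can choose an integer $s\ge2$ with $p^s=O(l)$ such that
\begin{itemize}
\item $\WD(V)$ is trivial on $\mG^s\cap H_0$, and
\item $1+p^s\Z_p$ is a subgroup of $\chi(\Gamma)$ of index at least $2cl$.
\end{itemize}

The group $\mG^s/(\mG^s\cap H_0)\cong1+p^s\Z_p$ is central in $\mG/(\mG^s\cap H_0)$. So $\WD(V)$ is a direct sum of Weil--Deligne representations $W_\theta$, where this group acts on $W_\theta$ by a character $\theta$.

Fix $\theta$ and put $d=\dim W_\theta$. By local class field theory, $\det W_\theta$ agrees on inertia with a finite order character $\eta$ of $\mG/H_0=\Z_p^\times$. The line $\wedge^dW_\theta$ in $\WD(\wedge^dV)$ is killed by the monodromy operator. Hence $D_{\rm cris}(\wedge^dV\otimes\eta^{-1})\ne0$. The restriction of $\wedge^dV$ to $G_K$ is $l$-small, so Lemma \ref{cyclo} shows that $\eta$ is trivial on $1+p^s\Z_p$.

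Thus $\theta^d=1$, and $\theta$ is trivial on $1+p^{s+v(d)}\Z_p$. As $d$ is bounded, $\WD(V)$ is trivial on $\mG^{s+O(1)}$.
\end{proof}

\section{Congruences among elliptic modular forms}\label{s3}

Fix an isomorphism $\ov{\Q}_p\cong\mathbf{C}$ for the rest of the paper. Let $N$ be prime to $p$ and let $k\ge2$ be even. Let $f_0\in M_k(\Gamma_0(Np^{a_0}))$ be an eigenform for the operators $T_\ell$ with $\ell\nmid Np$. It may be cuspidal or Eisenstein.

Let $f$ range over the newforms of weight $k$, trivial character and level $Mp^{a(f)}$, with $M\mid N$. Galois conjugate forms are counted separately. Writing $a_\ell$ for the eigenvalue of $T_\ell$, put
$$\delta(f)=\inf_{\ell\nmid Np}v\big(a_\ell(f)-a_\ell(f_0)\big).$$

\begin{thm}\label{classical}
The following hold, with constants depending only on $p$, $N$ and $f_0$.
\begin{enumerate}
\item If $\delta(f)>0$, then $\min\{1,\delta(f)\}\asymp p^{-a(f)/2}$.
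\item For small $\ep>0$, the number of $f$ with $\delta(f)\ge\ep$ is $\asymp\ep^{-2}$.
\item For large $a$, the sum of $\delta(f)$ over the $f$ with $a(f)\le a$ and $\delta(f)<\infty$ is $\asymp p^{a/2}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\pi$ be the automorphic representation of $f$. The Langlands parameter of $\pi_p$ has unramified determinant, so its two ramification breaks are equal. Hence $a(f)$ is twice their common value, up to $O(1)$. By (\ref{depth}) below, $m(\pi)=a(f)/2+O(1)$. Part (1) is therefore a case of Theorem \ref{main}, whose proof does not use this section.

For (2) and (3) it suffices, by (1), to show that
\begin{equation}\label{count2}
\#\{f:\delta(f)>0,\ a(f)\le a\}\asymp p^a\qquad\text{for large }a.
\end{equation}
The upper bound follows from $\dim S_k(\Gamma_0(Np^a))=O(p^a)$.

For the lower bound, let $m\ge2$. Let $Y_m$ be the open modular curve for $\PGL_2$ with level $\Gamma_0(N)$ away from $p$ and principal level $p^m$ at $p$. The cover $Y_m\to Y_2$ is unramified and Galois, with group a $p$-group of order $p^{3(m-2)}$. Let $\mathcal V$ be the usual $\Oo$-local system of weight $k$, with $\Oo$ large, and let $\fm$ be the maximal ideal of the Hecke algebra determined by $f_0$.

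Write $\chi_m$ for the Euler characteristic of $H^*(Y_m,\mathcal V)_\fm[1/p]$. It can also be computed with coefficients $\mathcal V/\varpi$. The regular representation of a $p$-group over $\F$ has only trivial constituents, and the resulting long exact sequences are Hecke equivariant. Therefore
$$\chi_m=p^{3(m-2)}\chi_2.$$

The group $H^2$ vanishes and $\dim H^0$ is bounded. The dimension of $H^1_\fm$ is unbounded, because the forms $f_0(p^jz)$ with $0\le j\le2m-a_0$ are independent, and the level $\Gamma_0(p^{2m})$ contains a conjugate of the principal level $p^m$. Hence $\chi_2<0$ and $\dim H^1_\fm\gg p^{3m}$.

The curve $Y_m$ has $O(p^{2m})$ cusps, so the cuspidal part of $H^1_\fm$ also has dimension $\gg p^{3m}$. An irreducible smooth representation of $\GL_2(\Q_p)$ has at most $p^m+p^{m-1}$ independent vectors of principal level $p^m$ (see \cite{Casselman}). So each newform contributes $O(p^m)$. We find $\gg p^{2m}$ newforms with $\delta(f)>0$ and $a(f)\le2m+O(1)$. This proves (\ref{count2}).
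\end{proof}

\begin{example}
Take $f_0=E_2(z)-pE_2(pz)$. Then part (2) is (\ref{intro1}). It holds for every $p$, including $2$ and $3$, and for every $N$, whether or not $p$ is an Eisenstein prime of level $N$.
\end{example}

\section{The depth of a congruence in general}\label{s4}

Let $n\ge2$. We consider two settings.
\begin{enumerate}
\item[(I)] $F$ is a totally real or CM field and $G=\GL_n/F$. Automorphic representations are assumed to be cuspidal and regular algebraic.
\item[(II)] $F$ is a CM field, unramified at all finite places over its totally real subfield $F^+$. The group $G/F^+$ is a unitary group in $n$ variables for $F/F^+$, compact at infinity and quasi-split at all finite places. All places above $p$ split in $F$.
\end{enumerate}
In both cases the group at $p$ is a product $\prod_w\GL_n(F_w)$. Let $K(m)$ be the subgroup of $\prod_w\GL_n(\Oo_{F_w})$ consisting of the matrices that are congruent to $1$ modulo $p^m$.

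Fix a finite set $S$ of finite places containing those above $p$. Fix a compact open subgroup $U^p$ away from $p$ which is a product of local subgroups and is hyperspecial outside $S$. In case (II) assume that the places in $S$ split in $F$. Let $\Pi$ be the set of automorphic representations with a nonzero $U^p$-fixed vector. Their weights and their components at $p$ are arbitrary. For $\pi\in\Pi$ put
$$m(\pi)=\min\{m\ge0:\pi^{K(m)}\ne0\}.$$

Let $\mH$ be the spherical Hecke algebra over $\Z$ away from $S$, and let $\lambda_\pi:\mH\to\ov{\Z}_p$ be the eigensystem of $\pi$. A continuous representation $G_F\to\GL_n(\ov{\Z}_p)$ is \emph{attached} to a homomorphism $\lambda:\mH\to\ov{\Z}_p$ if its Frobenius polynomials are the images under $\lambda$ of the usual Hecke polynomials. This is required at all places outside $S$ in case (I), and at the split ones in case (II). We use the following two facts.

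First, each $\lambda_\pi$ has an attached representation $\rho_\pi$. For $w\mid p$ its restriction to $G_{F_w}$ is de Rham, and $\WD(\rho_\pi|_{G_{F_w}})$ agrees on inertia with the Langlands parameter of $\pi_w$. In case (II) see \cite[Theorem 7.2.1]{EGH}. In case (I) with $F$ CM, this compatibility is the main theorem of \cite{AHTW}. The totally real case follows by base change to a quadratic CM extension in which the places above $p$ split and $\pi$ stays cuspidal. For elliptic modular forms the result is due to Saito \cite{Saito}.

Second, the Moy--Prasad depth of $\pi_w$ equals the highest ramification break $\beta_w$ of its parameter \cite{ABPS}. Let $\varpi_w$ be a uniformizer of $F_w$. A representation with a nonzero vector of principal level $\varpi_w^j$ has Moy--Prasad depth at most $j$. One of Moy--Prasad depth at most $j$ has a nonzero vector of principal level $\varpi_w^{j+2}$. Thus
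\begin{equation}\label{depth}
m(\pi)=\max_{w\mid p}\frac{\beta_w}{e_{F_w}}+O(1).
\end{equation}

Now fix any homomorphism $\lambda_0:\mH\to\Oo$ which has an attached representation $\rho_0$. We do not assume that $\rho_0$ is irreducible or de Rham. Put
$$\delta(\pi)=\inf_{T\in\mH}v\big(\lambda_\pi(T)-\lambda_0(T)\big).$$
This is the number $m_\lambda/e$ of \cite[\S4]{BKK}.

\begin{thm}\label{main}
There are constants $c,C>0$ such that every $\pi\in\Pi$ with $\delta(\pi)>0$ satisfies
$$c\,p^{-m(\pi)}\le\min\{1,\delta(\pi)\}\le C\,p^{-m(\pi)}.$$
Both constants are independent of the weight. The constant $C$ depends only on the restrictions of $\rho_0$ to the decomposition groups above $p$, so it is also independent of the tame level.
\end{thm}

\begin{proof}
Put $\ep=\min\{1,\delta(\pi)\}$. By the Chebotarev density theorem, the characteristic polynomials of $\rho_\pi(g)$ and $\rho_0(g)$ are congruent modulo $p^\ep$ for all $g\in G_F$. Theorem \ref{local} gives $p^{\beta_w/e_{F_w}}=O(1/\ep)$ for each $w\mid p$. By (\ref{depth}), this is the upper bound.

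For the lower bound, enlarge $\Oo$ so that its fraction field contains all conjugates of $F$. The group $U=K(2)$ is uniform, and in particular torsion free. Let $d$ be its dimension. We have $U^{p^j}=K(j+2)$. Let $X_m$ be the locally symmetric space of level $U^pK(m)$, which is a finite set in case (II).

The space $X_2$ has the homotopy type of a finite complex. So there is a bounded complex $C_\bullet$ of finite free $\Z[U]$-modules such that
$$H^*(X_2,W)=H^*\big(\Hom_U(C_\bullet,W)\big)$$
for every $U$-module $W$. Each $T\in\mH$ is induced by a chain endomorphism $\widetilde T$ of $C_\bullet$ which does not depend on $W$. One obtains it by transporting the action of $T$ on adelic singular chains through a homotopy equivalence, as in \cite[\S2.1]{Hansen}. Let $h$ be the total rank of $C_\bullet$.

Put $m=\max\{2,m(\pi)\}$. The eigensystem $\lambda_\pi$ occurs in $H^*(X_m,V^\circ)\otimes\ov{\Q}_p$ for an algebraic representation $V^\circ$ over $\Oo$. The group $U$ acts trivially on $V^\circ/\varpi V^\circ$. By Shapiro's lemma, $\lambda_\pi$ occurs in $H^*(X_2,W)\otimes\ov{\Q}_p$ with $W=\Ind_{K(m)}^UV^\circ$, and $K(m)$ acts trivially on $W/\varpi W$.

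For $T\in\mH$, the number $\lambda_\pi(T)-\lambda_0(T)$ is thus an eigenvalue of the matrix $\widetilde T-\lambda_0(T)\in M_h(\Oo[U])$ acting on $W^h$. It has positive valuation. By Proposition \ref{groupring} this valuation is at least $v(\varpi)/(hdp^{m-2})$. This bound does not depend on $T$ or on $V^\circ$.
\end{proof}

\begin{rem}
Let $\Pi'\subset\Pi$ be a finite set of forms, all with $m(\pi)\ge m$, where $p^m>C$. Write the congruence module of $\lambda_0$ with $\Pi'$ as $\Oo'/\eta$, over a large enough coefficient ring $\Oo'$. By \cite[Theorem 2.1]{BKK} we have $v(\eta)\le\sum_{\pi\in\Pi'}\delta(\pi)$. Theorem \ref{main} turns this into
$$\#\Pi'\ge C^{-1}v(\eta)\,p^m.$$
Fintzen and Shin \cite{FS} construct congruences modulo arbitrary powers of $p$ with spaces of forms that are supercuspidal at $p$ and increasingly ramified. Such congruences are necessarily shared among many eigenforms.
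\end{rem}

\section{A Weyl law and further examples}\label{s5}

Suppose that we are in case (II), and that $\delta(\pi)>0$ for at least one $\pi\in\Pi$. This holds, for example, if $\lambda_0$ is the eigensystem of a member of $\Pi$. Put
$$g=[F^+:\Q],\qquad\kappa=g\,\frac{n(n+1)}2.$$
So $\kappa$ is the dimension of a Borel subgroup of $\mathrm{Res}_{F^+/\Q}G$ over $\ov{\Q}$. For an irreducible algebraic representation $V$, let $\mathcal N_V(\ep)$ be the number of distinct eigensystems $\lambda_\pi$, where $\pi\in\Pi$ has weight $V$ and $\delta(\pi)\ge\ep$.

\begin{thm}\label{weyl}
There is an $\ep_0>0$ such that
$$\mathcal N_V(\ep)\asymp\dim V\cdot\ep^{-\kappa}$$
for all $V$ and all $0<\ep\le\ep_0$. The implied constants are independent of $V$ and $\ep$.
\end{thm}

The upper bound rests on the following local lemma. Put $Q_m=K(0)/K(m)$.

\begin{lemma}\label{types}
For each $m\ge1$ there is a set $\Sigma$ of irreducible representations of $Q_m$ with $\sum_{\sigma\in\Sigma}\dim\sigma=O(p^{\kappa m})$, such that every irreducible smooth representation $\pi_p$ of $\prod_w\GL_n(F_w)$ with $\pi_p^{K(m)}\ne0$ contains a member of $\Sigma$.
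\end{lemma}

\begin{proof}
Let $\mathcal X$ be the span of the characters of the $Q_m$-modules $\pi_p^{K(m)}$. We first bound its dimension.

Consider one place $w$, with residue field of order $q$, and put $a=e_{F_w}m$. The Grothendieck group of $\GL_n(F_w)$ is spanned by the representations parabolically induced from products $\tau_1\otimes\dots\otimes\tau_r$ of essentially square-integrable representations. The restriction of such an induced representation to $\GL_n(\Oo_{F_w})$ does not change under unramified twists of the $\tau_i$. It has nonzero vectors of principal level $\varpi_w^a$ only if every $\tau_i$ has them.

Up to unramified twist, $\GL_d(F_w)$ has $O(q^{da})$ essentially square-integrable representations of Moy--Prasad depth at most $a$ \cite{Henniart,BH}. So the place $w$ contributes a space of dimension $O(q^{na})$. Taking the product over $w$ gives $\dim\mathcal X=O(p^{gnm})$.

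The multiplicities of the irreducible representations of $Q_m$ span the dual of $\mathcal X$. Choose $\Sigma$ so that the multiplicities of its members form a basis of this dual. Then every nonzero $\pi_p^{K(m)}$ contains a member of $\Sigma$. By the Cauchy--Schwarz inequality,
\[\sum_{\sigma\in\Sigma}\dim\sigma\le(\#\Sigma\cdot\#Q_m)^{1/2}=O\big(p^{g(n+n^2)m/2}\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Let $M_V(m)$ be the number of eigensystems of representations $\pi\in\Pi$ of weight $V$ with $\delta(\pi)>0$ and $m(\pi)\le m$. By Theorem \ref{main} it suffices to show that $M_V(m)\asymp\dim V\cdot p^{\kappa m}$ for $m\ge3$.

Let $\mS_m$ be the $\Oo$-module of algebraic modular forms of level $U^pK(m)$ with values in $V^\circ$. The group $K(2)$ acts freely on $G(F^+)\backslash G(\A_{F^+}^\infty)/U^p$, with finitely many orbits. So $\mS_m$ is free over the local ring $\Oo[K(2)/K(m)]$. The same is true of its direct summand $\mS_{m,\fm}$, where $\fm$ is the maximal ideal of $\mH\otimes\Oo$ determined by $\lambda_0$.

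The rank of this free module is the $\Oo$-rank of its invariants $\mS_{2,\fm}$. Since $K(2)$ acts trivially on $V^\circ/\varpi V^\circ$, the rank equals $h_0\dim V$, where $h_0=\dim H^0(X_2,\F)_\fm$. Our hypothesis says that $\mS_{m,\fm}\ne0$ for some $V$ and $m$, so $h_0>0$. Therefore
\begin{equation}\label{regular}
\mS:=\mS_{m,\fm}\otimes\ov{\Q}_p\cong\ov{\Q}_p[K(2)/K(m)]^{\oplus h_0\dim V}.
\end{equation}

For the upper bound, (\ref{regular}) gives $\dim\Hom_{Q_m}(\sigma,\mS)\le h_0\dim V\dim\sigma$ for each $\sigma$. Every eigensystem counted by $M_V(m)$ occurs in one of these spaces with $\sigma\in\Sigma$. By Lemma \ref{types}, $M_V(m)=O(\dim V\cdot p^{\kappa m})$.

For the lower bound, use the notation $q$ and $a$ of the last proof at each place $w$. Choose a matrix $y_w\in M_n(\F_q)$ with irreducible characteristic polynomial, and a nontrivial additive character $\psi_w$ of $\F_q$. Define a character of $1+\varpi_w^{a-1}M_n(\Oo_{F_w})$ by
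$$\theta_w(1+\varpi_w^{a-1}x)=\psi_w(\operatorname{tr}y_wx).$$
Put $\theta=\otimes_w\theta_w$. By (\ref{regular}), the $\theta$-eigenspace of $\mS$ has dimension $\gg\dim V\cdot p^{gn^2m}$.

We recall the structure of an irreducible representation $\pi_w$ containing $\theta_w$ \cite{Carayol,AOPS}. It is supercuspidal, and is compactly induced from a representation of $F_w^\times\GL_n(\Oo_{F_w})$ of dimension
$$q^{(a-1)n(n-1)/2}\prod_{i=1}^{n-1}(q^i-1).$$
All elements intertwining $\theta_w$ lie in this subgroup. So the $\theta_w$-eigenspace of $\pi_w$ is contained in the inducing representation.

A representation $\pi\in\Pi$ containing $\theta$ is thus supercuspidal at a split place. Its base change to $\GL_n/F$ is therefore cuspidal. Hence $\pi$ is determined by $\lambda_\pi$ and occurs with multiplicity one \cite[\S5]{Labesse}. The dimension of the $U^p$-invariants of its prime-to-$p$ part is bounded in terms of $U^p$, by uniform admissibility \cite{Bernstein}. Each eigensystem therefore contributes $O(p^{gn(n-1)m/2})$ to the $\theta$-eigenspace of $\mS$. It follows that
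\[M_V(m)\gg\dim V\cdot p^{gn^2m-gn(n-1)m/2}=\dim V\cdot p^{\kappa m}.\qedhere\]
\end{proof}

\begin{example}[Total depth]
Fix $V$, and sum $\delta$ over the eigensystems other than $\lambda_0$ that occur in weight $V$ and level $U^pK(m)$. This is the quantity bounded below in \cite[Proposition 4.3]{BKK}. By Theorem \ref{main} and the estimate for $M_V(m)$, it is $\asymp p^{(\kappa-1)m}$ for large $m$. The order of magnitude is the same whether $\lambda_0$ comes from a stable form, an endoscopic form, a CAP form or the constant function.
\end{example}

\begin{example}[Eisenstein congruences over imaginary quadratic fields]
In case (I), let $F$ be imaginary quadratic and $n=2$, and let $\rho_0$ be a sum of two characters. The number of cuspidal Bianchi forms is poorly understood, but Theorem \ref{main} does not depend on it. The theorem shows that the regular algebraic cusp forms congruent to the Eisenstein eigensystem modulo a given $p^\ep$ have bounded level at $p$, whatever their weight and tame level. Conversely, at any fixed level there is an $\ep>0$ such that every such congruence of positive depth, in every weight, holds modulo $p^\ep$.
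\end{example}

\end{document}
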